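\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\def\O{{\mathcal{O}}}
\def\C{{\mathbb{C}}}
\def\Q{{\mathbb{Q}}}
\def\Z{{\mathbb{Z}}}
\def\PP{{\mathbb{P}}}

\title{Log terminal singularities with no resolution of Fano type.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several recent theorems on canonical K\"ahler metrics apply to those
log terminal varieties which have a resolution of Fano type. Every log
terminal surface has one. We show that this fails in each dimension
$n\geq3$, both for isolated hypersurface singularities and for quotient
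singularities. We also construct an isolated log terminal singularity
of dimension four, no resolution of which is a relative Mori dream
space.
\end{abstract}

\section*{Introduction.}

Hironaka's theorem (\cite{Hi}) gives a resolution $Y\to X$ of any
complex variety, but says little about the canonical class of $Y$. When
$X$ is log terminal one would like $Y$ to be of \emph{Fano type} over
$X$. In algebraic terms, this asks for a Kawamata log terminal (klt)
pair $(Y,B)$ with $-(K_Y+B)$ ample over $X$. Minimal resolutions of
surfaces have this property, and so do projective resolutions which are
crepant or toric. In general the minimal model program provides a
terminal model of Fano type over $X$ (\cite{BCHM}), which may still be
singular.

Hypotheses of this kind are used in K\"ahler geometry to move problems
from $X$ to a manifold. Li, Tian and Wang work with resolutions whose
discrepancies are non-positive (\cite{LTW}), and Sz\'ekelyhidi considers
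those with $-K_Y$ relatively nef (\cite{Sz}). Boucksom, Jonsson and
Trusiani introduced resolutions of Fano type in the K\"ahler setting,
and proved that coercivity of the Mabuchi energy lifts to them
(\cite{BJT}). Pan and T\^o use them to construct singular metrics of
constant scalar curvature (\cite{PT}). These results leave the question
of whether every log terminal variety has such a resolution. To our
knowledge it has remained open.

We answer it in the negative in every dimension $n\geq 3$. The
obstruction is local, and appears already for the canonical threefold
singularity
\[ x^2=y^3+zw^6-z^{13}, \]
and for the quotient of $\C^3$ by a finite group. In dimension four we
show that even the finite generation of section rings, which follows
from the Fano type condition by \cite{BCHM}, can fail on all
resolutions at once.

The proof compares two estimates. If a divisor of positive discrepancy
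lies on a resolution of Fano type, then the image in $X$ of the boundary
vanishes along it to at least that order. Since this boundary is klt,
its order is also bounded above. We choose singularities for which the
upper bound is small, as it is for the exceptional singularities of
Shokurov (\cite{Sh}), and then look for divisors which no resolution can
avoid. This last problem goes back to Nash (\cite{Na}, see also
\cite{IK}). In \ref{Essential} we start from a count of discrepancies of
the kind used by de Fernex (\cite{dF}) and by Johnson and Koll\'ar
(\cite{JK}). The failure of finite generation is reduced to an example
of Nagata type, studied by Mukai and Totaro (\cite{Mu}, \cite{To}).

The theorems are stated in Section 1. The obstruction is proved in
Section 2, the unavoidable divisors are found in Section 3, and the two
are combined in Section 4. Our resolutions are allowed to modify the
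regular locus, with one exception: for the terminal threefold in
\ref{MainTh}(iv) we treat only those which do not.

\section{Resolutions of Fano type.}

\begin{para}\label{Conv}\textbf{Conventions.}
Let $(X,0)$ be a normal complex analytic germ such that $K_X$ is
$\Q$-Cartier, and let $\O$ be its local ring. A \emph{resolution} is a
projective bimeromorphic morphism $\pi:Y\to X$ from a manifold, defined
over a neighborhood of $0$. By relative GAGA we may also regard $Y$ as a
regular scheme, projective and birational over $\O$. We call $\pi$
\emph{strong} if it is an isomorphism over the regular locus of $X$.

The discrepancy of a prime divisor $F$ over $X$ is written $a(F,X)$, so
that $K_{Y/X}=\sum a(F,X)F$. By a \emph{valuation} we mean a positive
rational multiple $v=\lambda\ord_F$. Its log discrepancy is
$A_X(v)=\lambda(a(F,X)+1)$, and
\begin{equation}\label{eqA}
A_X(v)=A_Y(v)+v(K_{Y/X}).
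\end{equation}
We write $\nu\leq v$ if $\nu(f)\leq v(f)$ for all $f\in\O$.
\end{para}

\begin{definition}\label{DefFano}
Let $\pi:Y\to X$ be a resolution. Consider, after shrinking $X$, the
measures on $Y$ which in local holomorphic coordinates are
$e^{-\varphi}$ times Lebesgue measure, with $\varphi$ plurisubharmonic
(psh). These are the semipositive singular metrics on $-K_Y$.

We say that $\pi$ is of \emph{Fano type} if there is such a measure with
$e^{-\varphi}$ locally integrable. It is of \emph{Calabi--Yau type} if
there is one with $e^{-s\varphi}$ locally integrable for all $0<s<1$.
\end{definition}

\begin{para}
Fano type implies Calabi--Yau type. The first notion is the local form
of the one in \cite{BJT}. There the curvature is only bounded below by a
negative multiple of the pull-back of a K\"ahler form on $X$, and one
passes to \ref{DefFano} by adding a local potential of that form.

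The algebraic conditions imply the analytic ones. Suppose that $B\geq0$
and that $-(K_Y+B)$ is semiample over $X$. Multiply a semipositive smooth
metric on $-(K_Y+B)$ by the singular metric defined by $B$. This shows
that $\pi$ is of Fano type if $(Y,B)$ is klt, and of Calabi--Yau type if
$(Y,B)$ is log canonical. Thus the next theorem holds for either
definition.
\end{para}

\begin{theorem}\label{MainTh}
\textbf{Non-existence of resolutions of Fano type.}
\begin{description}
\item[(i)] The isolated canonical threefold singularity
$x^2=y^3+zw^6-z^{13}$ has no resolution of Calabi--Yau type.

\item[(ii)] For $n\geq4$, the isolated canonical $n$-fold singularity
\[ x^2=y^3+z_1^{6n-7}+\cdots+z_{n-1}^{6n-7} \]
has no resolution of Calabi--Yau type.

\item[(iii)] Let $G\subset\mathrm{GL}_3(\C)$ be generated by Klein's
simple group of order $168$ and the scalar matrices of order $13$. For
$n\geq3$, the germ at the origin of $(\C^3/G)\times\C^{n-3}$ has no
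resolution of Fano type.

\item[(iv)] The terminal threefold singularity $x^2=y^3+w^5-z^{25}$ has
no strong resolution of Calabi--Yau type.
\end{description}
\end{theorem}

\begin{proof}
See \ref{ProofThree}, \ref{ProofHigh} and \ref{ProofKlein}.
\end{proof}

\begin{theorem}\label{MDSTh}
\textbf{Non-existence of Mori dream resolutions.}
There is an isolated log terminal singularity $(X,0)$ of dimension four,
and there are prime divisors $E_1,\ldots,E_8$ over $0$, with the
following property. Every resolution $Y$ of $X$ contains all the $E_i$,
and
\[ \bigoplus_{m\in\Z_{\geq0}^8}
H^0\Bigl(Y,\O_Y\bigl(-\textstyle\sum m_iE_i\bigr)\Bigr) \]
is not a finitely generated $\O$-algebra.
\end{theorem}

\begin{proof}
See \ref{ProofMDS}.
\end{proof}

\begin{para}
The range $n\geq3$ is optimal, since the discrepancies on the minimal
resolution of a log terminal surface lie in $(-1,0]$. Note also that the
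existence of a canonical metric does not remove the obstruction. By
finite determinacy and Bertini's theorem, each germ in (i) and (ii) is
the only singular point of some projective hypersurface of large degree.
Such a hypersurface has ample canonical class, so it carries a singular
K\"ahler--Einstein metric (\cite{EGZ}).
\end{para}

\begin{para}\label{Facts}\textbf{Standard facts.}
We shall use the following results.
\begin{description}
\item[F1] Let $p:H\to Z$ be a finite surjective morphism of normal
germs, with $K_Z$ and $B$ both $\Q$-Cartier and $K_H=p^*(K_Z+B)$. Then
$A_H(v)=A_Z(v|_Z)-v(B)$ for every valuation $v$ on $H$
(\cite[proof of 5.20]{KM}).

\item[F2] The exceptional locus of a birational morphism of finite type,
from a normal scheme to a factorial one, has pure codimension one
(\cite[21.12]{EGA}).

\item[F3] An isolated weighted homogeneous hypersurface singularity is
canonical if the sum of the weights exceeds the degree. An isolated
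threefold hypersurface singularity with a Du Val hyperplane section is
terminal (\cite{Fl}, \cite{Re}).

\item[F4] An isolated hypersurface singularity of dimension at least
four is factorial (\cite[XI, 3.14]{SGA2}). So is one of dimension three
whose monodromy does not have $1$ as an eigenvalue. Indeed, its local
ring has depth three, so the class group embeds in $H^2(L,\Z)$, where
$L$ is the link (\cite{Fl}). This group is zero because $L$ is then a
simply connected rational homology sphere (\cite{Mi}).
\end{description}
\end{para}

\section{An obstruction.}

\begin{para}\label{Double}\textbf{Double covers.}
Let $P(t_1,\ldots,t_n)$ be a squarefree polynomial with $P(0)=0$, where
$n\geq 3$. Let $H$ be the germ at the origin of the normal hypersurface
$x^2=P(t)$, and let $\iota$ be its involution $x\mapsto-x$. Suppose that
the group $\mu_N$ acts diagonally on $H$, and freely outside the origin.
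We set
\[ X=H/\mu_N, \]
allowing $N=1$. A valuation on $H$ and its restrictions to $X$ and to
$\C^n$ will be denoted by the same letter. By \textbf{F1} we have
$A_X(v)=A_H(v)$.
\end{para}

\begin{para}\label{Weighted}\textbf{Weighted valuations.}
Give positive rational weights $u_1,\ldots,u_n$ to a system of local
coordinates $t_1',\ldots,t_n'$ at $0\in\C^n$, and let $v$ be the
corresponding monomial valuation of $\C\{t\}$. Assume that \emph{the
initial form of $P$ is not a square}. Then the initial forms of $f_0^2$
and $Pf_1^2$ cannot cancel, so we may define
\begin{equation}\label{eqExt}
v(f_0+xf_1)=\tfrac12\,v(f_0^2-Pf_1^2)
=\min\{v(f_0),\ \tfrac12v(P)+v(f_1)\}
\end{equation}
for $f_0,f_1\in\C\{t\}$. The middle expression is additive on products,
and the last one satisfies the ultrametric inequality. Hence
(\ref{eqExt}) is an $\iota$-invariant valuation on $H$, which we call a
\emph{weighted valuation}. By \textbf{F1},
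\begin{equation}\label{eqDisc}
A_X(v)=u_1+\cdots+u_n-\tfrac12v(P).
\end{equation}
The last expression in (\ref{eqExt}) also shows that, for any valuation
$\nu$ on $H$,
\begin{equation}\label{eqMono}
\nu(t_i')\geq u_i\ \text{ for all } i
\quad\Longrightarrow\quad \nu\geq v .
\end{equation}
\end{para}

\begin{para}\label{Obstruction}\textbf{The basic inequality.}
\emph{Let $X$ be as in \ref{Double}. Let $v_0,v_1,\ldots,v_k$ be weighted
valuations and let $c>0$ be such that
\begin{equation}\label{eqHyp}
\frac1k\sum_{i=1}^kv_i(f)\leq c\,v_0(f)
\qquad\text{for all } f\in\C\{t\}.
\end{equation}
If $Y\to X$ is a resolution of Calabi--Yau type, then
\begin{equation}\label{eqConcl}
\frac1k\sum_{i=1}^kv_i(K_{Y/X})\leq c\,A_X(v_0).
\end{equation}
If it is of Fano type, this inequality is strict.}
\end{para}

\begin{proof}
For a psh function $\varphi$ and $v=\lambda\ord_F$, let $v(\varphi)$ be
$\lambda$ times the generic Lelong number of $\varphi$ along $F$,
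normalized so that $v(\log|f|^2)=v(f)$. This number is additive in
$\varphi$, and compatible with pull-back by finite morphisms.

Let $\varphi$ stand for the local weights of a measure as in
\ref{DefFano}. Work on a smooth model over $Y$, near a general point of
$F=\{g=0\}$. There $\varphi\leq\ord_F(\varphi)\log|g|^2+O(1)$, and
Lebesgue measure on $Y$ has density comparable to $|g|^{2a(F,Y)}$. So
integrability of $e^{-s\varphi}$ forces $s\,v(\varphi)<A_Y(v)$. Hence
\[ 0\leq v(\varphi)\leq A_Y(v), \]
and the second inequality is strict in the Fano case.

Let $\Omega$ generate $\omega_H$. We may take it to be an eigenvector of
$\mu_N$, so that the volume form $|\Omega|^2$ descends to $X$. Write our
measure as $e^{-\psi}|\Omega|^2$. Locally on $Y$, and up to a
pluriharmonic function,
\[ \psi=\varphi+\sum_F a(F,X)\log|g_F|^2, \]
where $g_F$ is an equation of the exceptional divisor $F$. Thus $\psi$
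is psh on $H$ outside an analytic set of codimension at least two, and
it extends to a psh function on $H$ (\cite{GR}). By (\ref{eqA}),
\begin{equation}\label{eqPsi}
v(K_{Y/X})\leq v(\psi)\leq A_X(v),
\end{equation}
again with strict inequality on the right in the Fano case.

The average $\psi'=\frac12(\psi+\psi\circ\iota)$ is a psh germ on $\C^n$.
Since each $v_i$ is $\iota$-invariant, $v_i(\psi')=v_i(\psi)$. Let $J_m$
be the multiplier ideal of $m\psi'$ at the origin. By Demailly's
approximation theorem, $v(J_m)/m$ tends to $v(\psi')$ for every valuation
$v$ centered at $0\in\C^n$ (\cite{De}, \cite[\S5]{BFJ}). A general linear
combination $f$ of generators of $J_m$ has $v_i(f)=v_i(J_m)$ for
$0\leq i\leq k$. Applying (\ref{eqHyp}) to $f$ and letting $m\to\infty$,
we get
\[ \frac1k\sum_{i=1}^kv_i(\psi)\leq c\,v_0(\psi). \]
Now use (\ref{eqPsi}).
\end{proof}

\section{Divisors lying on every resolution.}

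\begin{para}
To apply \ref{Obstruction} we need lower bounds for $v(K_{Y/X})$ which
hold for all $Y$. If $v=\ord_E$ and $E$ is a divisor on $Y$, this number
is $A_X(v)-1$. We describe two situations in which $E$ must lie on $Y$.
\end{para}

\begin{definition}
An integer-valued valuation $v$ on $X$, centered at $0$, is
\emph{minimal} if every integer-valued valuation $\nu$ centered at $0$
with $\nu\leq v$ is equal to $v$.
\end{definition}

\begin{para}\label{Minimal}\textbf{Minimal valuations.}
\emph{Suppose that $K_X$ is Cartier outside $0$. Let $v$ be a minimal
valuation with $A_X(v)\notin\Z$. Then every resolution of $X$ contains a
prime divisor $E$ with $v=\ord_E$.}
\end{para}

\begin{proof}
Let $\xi$ be the generic point of the center of $v$ on a resolution $Y$,
and let $Z$ be an irreducible component of $\pi^{-1}(0)$ containing
$\xi$. The order of a function on $Y$ is upper semicontinuous, and
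$v\geq1$ on the maximal ideal of $\O_{Y,\xi}$. So
$\ord_Z\leq\ord_\xi\leq v$, and minimality gives $v=\ord_Z$.

Suppose that $Z$ is not a divisor. Then no divisor containing $Z$ lies in
$\pi^{-1}(0)$, so all such divisors have integer discrepancy. Hence
$A_X(v)=\codim Z+\ord_Z(K_{Y/X})$ is an integer, contrary to the
hypothesis.
\end{proof}

\begin{para}\label{Three}\textbf{Two threefolds.}
The singularities in (i) and (iv) of Theorem \ref{MainTh} need a
different argument. Both have the form
\[ X:\quad x^2=y^3+z^{\,d-kq}\,(w^k-z^{kq}),\qquad d=6e+1, \]
with the following values:
\[
\begin{array}{c|cccc|c}
 & k & q & e & d & q-e\\ \hline
\text{(i)} & 6 & 2 & 2 & 13 & 0\\
\text{(iv)} & 5 & 5 & 4 & 25 & 1
\end{array}
\]
They are isolated, and weighted homogeneous of degree $d$ for the weights
$(d/2,d/3,1,q)$ on $(x,y,z,w)$. By \textbf{F3}, the first is canonical
and the second is terminal. So every exceptional divisor $F$ over $X$
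satisfies
\begin{equation}\label{eqLow}
a(F,X)\geq q-e .
\end{equation}
By the Thom--Sebastiani theorem, each eigenvalue of the monodromy is a
primitive sixth root of unity times a $d$-th root of unity. This is never
$1$, so $\O$ is factorial by \textbf{F4}.

For each $k$-th root of unity $\zeta$, give the coordinates
$(y,\,z,\,w-\zeta z^q)$ the weights $(2e+1,\,1,\,q+1)$. The initial form
of the right hand side of the equation is a non-zero multiple of
$z^{d-q}(w-\zeta z^q)$. It has weight $d+1$ and is not a square. We
obtain an integer-valued weighted valuation $v_\zeta$, with
\begin{equation}\label{eqVal}
v_\zeta(x)=3e+1,\quad v_\zeta(y)=2e+1,\quad v_\zeta(z)=1,\quad
v_\zeta(w)=q .
\end{equation}
Write $v_\zeta=\ord_{E_\zeta}$. By (\ref{eqDisc}),
$a(E_\zeta,X)=q-e+1$.
\end{para}

\begin{para}\label{Essential}\textbf{The divisors $E_\zeta$.}
\emph{Let $Y\to X$ be a resolution, assumed to be strong in case
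{\rm(iv)}. Then every $E_\zeta$ is a divisor on $Y$.}
\end{para}

\begin{proof}
Put $E=E_\zeta$ and $v=v_\zeta$. Suppose that the center $Z$ of $E$ on
$Y$ is not a divisor, and let $R$ be the local ring of $Y$ at the generic
point of $Z$.

\smallskip
\emph{Step 1: the exceptional divisors through $Z$.}
Call them $F_1,\ldots,F_r$. Since $\O$ is factorial, $r\geq1$ by
\textbf{F2}. We have
\[ q-e+1=a(E,X)=a(E,Y)+\sum_j a(F_j,X)\,v(F_j), \]
where $a(E,Y)\geq\codim Z-1\geq1$ and $v(F_j)\geq1$. By (\ref{eqLow}),
$Z$ is a curve and $a(F_j,X)=q-e$ for all $j$.

Each $F_j$ lies over the origin. In case (i) this holds because
exceptional divisors over the regular locus have positive discrepancy,
and in case (iv) because the resolution is strong. Thus $z$ vanishes on
each $F_j$. But $v(z)=1$, so $z$ is a regular parameter of $R$. It
follows that $r=1$, and that $F=F_1$ is the divisor of $z$ in
$\operatorname{Spec}R$. In particular $\ord_F(z)=1$ and $\ord_F\leq v$.

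\smallskip
\emph{Step 2: a factorial chart.}
Let $\alpha,\beta,\gamma\geq1$ be the orders of $x,y,w$ along $F$. By
(\ref{eqVal}), $\gamma\leq q$. Set
\[ g=d-kq+k\gamma,\qquad \delta=\min\{2\alpha,\,3\beta,\,g,\,6e\}. \]
The possible values of $g$ are $7,13$ in case (i), and $5,10,15,20,25$ in
case (iv). None is a multiple of $6$. The elements
\[ x_1=x/z^{\lceil\delta/2\rceil},\qquad y_1=y/z^{\lceil\delta/3\rceil},
\qquad w_1=w/z^{\gamma} \]
belong to $R$. Let $W=\operatorname{Spec}\O[x_1,y_1,w_1]$. Its equation
is obtained by substituting in the equation of $X$ and dividing by
$z^\delta$. The morphism $W\to X$ is an isomorphism over $z\neq0$, and it
maps $D=\{z=0\}\subset W$ to the origin. There are two cases.

Suppose that $\min\{2\alpha,3\beta,g\}\leq6e$. The order of $x^2-y^3$
along $F$ is exactly $g$ if $\gamma<q$, and at least $g=d$ if $\gamma=q$.
So at least two of the numbers $2\alpha,3\beta,g$ equal $\delta$, and
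exactly two do because $6\nmid g$. Hence $D\subset\C^3$ is given by one
of the equations
\[ x_1^2=y_1^3,\qquad x_1^2=w_1^5,\qquad y_1^3+w_1^5=0, \]
the last two occurring only in case (iv). The two variables in the
equation have order zero along $F$. Therefore $D$, and hence $W$, is
regular at the generic point of the center of $F$.

Suppose instead that $\min\{2\alpha,3\beta,g\}>6e$. Then $\gamma=q$ and
$\delta=6e$, and $W$ is given by
\[ x_1^2=y_1^3+z(w_1^k-1). \]
Its singular points are isolated, and terminal by \textbf{F3}. Here $D$
is given by $x_1^2=y_1^3$.

In both cases $D$ is integral, so $z$ is a prime element. As $\O[1/z]$ is
factorial, $W$ is factorial by Nagata's criterion. In both cases $W$ is
also terminal at the generic point of the center of $F$.

\smallskip
\emph{Step 3: the contradiction.}
Since $\delta\leq6e$, the valuation $v$ is positive on $x_1$, $y_1$ and
$z$. It is positive on $w_1$ if $\gamma<q$, and on $w_1-\zeta$ if
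$\gamma=q$. So the birational map from $Y$ to $W$, which is defined at
the generic point of the curve $Z$, contracts $Z$ to a closed point. By
\textbf{F2}, some divisor through $Z$ is exceptional over $W$. That
divisor is also exceptional over $X$, so it is $F$. By Step 2,
$a(F,W)>0$. Since $K_{W/X}=a(D,X)D$ and $\ord_F(z)=1$, we obtain from
(\ref{eqLow})
\[ a(F,X)=a(F,W)+a(D,X)>q-e . \]
This contradicts Step 1.
\end{proof}

\section{Proofs of the theorems.}

\begin{para}\label{ProofThree}
\textbf{Proof of Theorem \ref{MainTh}, (i) and (iv).}
Keep the notation of \ref{Three}. Let $v_0$ be the weighted valuation
with weights $(d/3,1,q)$ on $(y,z,w)$. The initial form of $P$ is $P$
itself, which is not a square, and $A_X(v_0)=1+q-d/6$. We claim that
\begin{equation}\label{eqAverage}
\frac1k\sum_{\zeta^k=1}v_\zeta(f)\leq\frac{d+2}{d}\,v_0(f)
\qquad\text{for } f\in\C\{y,z,w\}.
\end{equation}
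Expand $f$ as a sum of terms $y^jh(z,w)$, one for each pair $(j,m)$,
where $h$ is homogeneous of degree $m$ for the weights $(1,q)$. Each of
our valuations takes on $f$ the minimum of its values on these terms.
Choose a term with $v_0(f)=jd/3+m$, and let $m_\zeta$ be the multiplicity
of $w-\zeta z^q$ as a factor of $h$. Then $q\sum m_\zeta\leq m$ and
$v_\zeta(f)\leq(2e+1)j+m+m_\zeta$. So the left hand side of
(\ref{eqAverage}) is at most
\[ \frac{d+2}{3}\,j+\Bigl(1+\frac1{kq}\Bigr)m . \]
The claim follows, because $2kq\geq d$.

By \ref{Essential}, $v_\zeta(K_{Y/X})=q-e+1$ for all $\zeta$. If $Y$ were
of Calabi--Yau type, \ref{Obstruction} would give
\[ q-e+1\leq\frac{d+2}{d}\Bigl(1+q-\frac d6\Bigr). \]
This reads $1\leq25/26$ in case (i), and $2\leq99/50$ in case (iv). Both
are false. \qed
\end{para}

\begin{para}\label{ProofHigh}
\textbf{Proof of Theorem \ref{MainTh} (ii).}
Put $d=6n-7$. The singularity is isolated, canonical by \textbf{F3}, and
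factorial by \textbf{F4}. Let $v_0$ and $v_1$ be the weighted valuations
with weights
\[ (d/3,1,\ldots,1)\qquad\text{and}\qquad(2,1,\ldots,1) \]
on $(y,z_1,\ldots,z_{n-1})$. The initial forms of $P$ are $P$ and $y^3$,
and neither is a square. We have $v_1\leq v_0$ and $v_1(x)=3$, and
\[ A_X(v_0)=\tfrac16,\qquad A_X(v_1)=n-2. \]

The valuation $v_1$ is minimal. Indeed, let $\nu\leq v_1$ be
integer-valued and centered at $0$. Then $\nu(z_i)=1$, so
$\nu(x^2-y^3)\geq d>6$. As $2\nu(x)$ and $3\nu(y)$ are at most $6$, they
must be equal. Hence $\nu(y)=2$, and $\nu\geq v_1$ by (\ref{eqMono}).

Let $Y$ be any resolution. By \textbf{F2}, the center of $v_1$ on $Y$
lies in an exceptional divisor $F$. If $\pi(F)\neq\{0\}$ then
$a(F,X)\geq1$, because $X$ is regular outside the origin. If
$\pi(F)=\{0\}$ then $\ord_F\leq v_1$, so $\ord_F=v_1$ and
$a(F,X)=n-3\geq1$. Since $K_{Y/X}$ is effective, in both cases
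\[ v_1(K_{Y/X})\geq1>A_X(v_0). \]
By \ref{Obstruction}, with $k=c=1$, $Y$ is not of Calabi--Yau type. \qed
\end{para}

\begin{para}\label{ProofKlein}
\textbf{Proof of Theorem \ref{MainTh} (iii).}
The invariants of Klein's group $G_0\subset\mathrm{SL}_3(\C)$ are
generated by forms $x,y,z,w$ of degrees $21,14,4,6$. They satisfy a
single relation $x^2=P(y,z,w)$, where $P$ is weighted homogeneous of
degree $42$ and contains the term $y^3$ (\cite[\S1]{El}). Let
$H=\C^3/G_0$ be this hypersurface. Doubling the degrees modulo $13$, we
see that a suitable generator of $\mu_{13}$ acts on $(x,y,z,w)$ with
weights
\[ (3,2,8,12). \]
This action is free outside the origin, so $X=\C^3/G=H/\mu_{13}$ is as in
\ref{Double}.

Let $v_0$ and $v$ be the weighted valuations with weights $(14,4,6)$ and
$(2,8,12)$ on $(y,z,w)$. The initial forms of $P$ are $P$ and $y^3$, and
neither is a square. We have $v(x)=3$, so by (\ref{eqExt}) the valuation
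$v_1=v/13$ is integer-valued on $X$. Moreover
\[ v_1\leq\tfrac2{13}\,v_0,\qquad A_X(v_0)=3,\qquad
A_X(v_1)=\tfrac{19}{13}. \]

We check that $v_1$ is minimal. Take an integer-valued valuation on $X$,
centered at $0$ and bounded above by $v_1$. Extend it to $H$, multiply it
by $13$, and call the result $\nu$. The thirteenth power of a
semi-invariant function is invariant, so on semi-invariants $\nu$ is
integer-valued and at most $v$. The ratio of two semi-invariants of the
same weight is also invariant. Hence there is a $j$ such that $\nu$ is
congruent modulo $13$ to $j$ times the weight.

Now $\nu(y)$ is $1$ or $2$. If it is $1$, then $j\equiv7$ and
$\nu(x)\equiv8$, which is impossible since $1\leq\nu(x)\leq3$. So
$j\equiv1$. The values of $\nu$ on $y,z,w$ are positive and congruent to
$2,8,12$, and $\nu\geq v$ by (\ref{eqMono}).

By \ref{Minimal}, every resolution $Y$ of $X$ satisfies
\[ v_1(K_{Y/X})=\tfrac6{13}=\tfrac2{13}\,A_X(v_0). \]
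Thus (\ref{eqConcl}) is an equality, and $Y$ is not of Fano type.

Finally, suppose that $X\times\C^{n-3}$ had a resolution of Fano type. By
Sard's theorem, its fiber over almost every point near
$0\in\C^{n-3}$ would be a resolution of $X$. By Fubini's theorem, almost
all of these would be of Fano type. This is impossible. \qed
\end{para}

\begin{para}\label{ProofMDS}
\textbf{Proof of Theorem \ref{MDSTh}.}
Let $Q_1,Q_2,Q_3$ be general quadratic forms in $t=(t_0,\ldots,t_3)$. The
three quadrics in $\PP^3$ have normal crossings, and meet at eight points
$p_1,\ldots,p_8$. Define
\[ H=\{x_1^2=Q_1(t),\quad x_2^3=Q_2(t),\quad x_3^5=Q_3(t)\}\subset\C^7 . \]
This complete intersection is regular outside the origin. Its canonical
divisor is the pull-back of $K_{\C^4}+B$, where
$B=\frac12\{Q_1=0\}+\frac23\{Q_2=0\}+\frac45\{Q_3=0\}$. The blow-up of the
origin is a log resolution of $(\C^4,B)$, and its exceptional divisor has
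log discrepancy $4-\frac{59}{15}>0$. So $H$ is log terminal.

Let $\mu_{28}$ act with weight $1$ on the $t_j$, and with weights
$15,10,6$ on $x_1,x_2,x_3$. This action preserves $H$ and is free outside
the origin. Thus $X=H/\mu_{28}$ is an isolated log terminal singularity.

\smallskip
\emph{The eight divisors.}
Fix $i$. Choose linear coordinates such that $p_i=(1:0:0:0)$ and
$Q_l\equiv t_0t_l$ modulo $(t_1,t_2,t_3)^2$. Let $v_i$ be the monomial
valuation with weights $(1,29,29,29)$ on $t$, so that $v_i(Q_l)=30$.
Extend it to $H$ by
\begin{equation}\label{eqExt2}
v_i\Bigl(\sum_{a<2,\ b<3,\ c<5}f_{abc}(t)\,x_1^ax_2^bx_3^c\Bigr)
=\min\{v_i(f_{abc})+15a+10b+6c\}.
\end{equation}
The associated graded ring is
\[ \C[t,x]/(x_1^2-t_0t_1,\ x_2^3-t_0t_2,\ x_3^5-t_0t_3). \]
It is free over $\C[t]$ and becomes a domain when $t_0$ is inverted.
Hence it is a domain, and $v_i$ is a valuation. All its weights are
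congruent modulo $28$ to those of the action, so $v_i/28$ is
integer-valued on $X$. By \textbf{F1},
\[ A_X(v_i/28)=\frac{88-59}{28}=\frac{29}{28}. \]

We claim that $v_i/28$ is minimal. Take an integer-valued valuation on
$X$, centered at $0$ and bounded above by $v_i/28$, and let $\nu$ be $28$
times an extension of it to $H$. As in \ref{ProofKlein}, on
semi-invariants $\nu$ is integer-valued and at most $v_i$. So
$\nu(t_0)=1$, and therefore $\nu$ is congruent to the weight modulo $28$
on every semi-invariant. This forces the values $15,10,6$ on
$x_1,x_2,x_3$, so $\nu(Q_l/t_0^2)>0$ for $l=1,2,3$. Hence the center of
$\nu$ on $\PP^3$ is one of the eight points, say $p_j$.

Every linear form vanishing at $p_j$ has $v_i\geq\nu>1$, so it vanishes
at $p_i$. Thus $j=i$, and the congruence gives $\nu(t_l)=29$ for
$l=1,2,3$. Now (\ref{eqExt2}) shows that $\nu\geq v_i$, which proves the
claim. By \ref{Minimal}, $v_i/28=\ord_{E_i}$ for a divisor $E_i$ which
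lies on every resolution.

\smallskip
\emph{Failure of finite generation.}
The algebra in the statement is $\bigoplus_m\mathfrak a_m$, where
\[ \mathfrak a_m=\{f\in\O\mid\ord_{E_i}(f)\geq m_i\text{ for all }i\}. \]
Suppose that it is finitely generated. These ideals have finite colength,
so the same holds with the affine coordinate ring of $X$ in place of
$\O$. The group $\mu_2\times\mu_3\times\mu_5$ acts on the $x_l$ and
preserves each $v_i$. Its ring of invariants is then also finitely
generated.

Let $T$ be the blow-up of $\PP^3$ at the eight points, with hyperplane
class $h$ and exceptional divisors $e_i$. A form $f(t)$ of degree $28r$
has $\ord_{E_i}(f)=r+\mult_{p_i}(f)$. So the ring of invariants is
\[ \bigoplus_{r\geq0,\ m\geq0}
H^0\Bigl(T,\ 28rh-\sum(m_i-r)e_i\Bigr). \]
Its part in degrees $m_1,\ldots,m_8\geq r$ is finitely generated, by
Gordan's lemma. Adjoining the canonical sections of the $e_i$ to this
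part, we obtain the subring of the Cox ring of $T$ graded by
$\langle28h,e_1,\ldots,e_8\rangle$. This subgroup has finite index in
$\operatorname{Pic}T$, so the Cox ring of $T$ is finitely generated
(\cite[\S1.1.2]{ADHL}).

But the blow-up of $\PP^3$ at the base points of a general net of
quadrics has infinitely generated Cox ring (\cite[\S7]{To}). The net
defines an elliptic fibration $T\to\PP^2$ of Mordell--Weil rank seven,
and each of its infinitely many rational sections gives a prime divisor
which is alone in its linear system. This contradiction completes the
proof. \qed
\end{para}

\begin{thebibliography}{99}

\bibitem{ADHL} I. Arzhantsev, U. Derenthal, J. Hausen, A. Laface.
\emph{Cox rings}. Cambridge University Press, 2015.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan. Existence
of minimal models for varieties of log general type. \emph{J. Amer.
Math. Soc.} 23 (2010).

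\bibitem{BFJ} S. Boucksom, C. Favre, M. Jonsson. Valuations and
plurisubharmonic singularities. \emph{Publ. RIMS} 44 (2008).

\bibitem{BJT} S. Boucksom, M. Jonsson, A. Trusiani. Weighted extremal
K\"ahler metrics on resolutions of singularities. Preprint, 2024.

\bibitem{dF} T. de Fernex. Three-dimensional counter-examples to the
Nash problem. \emph{Compos. Math.} 149 (2013).

\bibitem{De} J.-P. Demailly. Regularization of closed positive currents
and intersection theory. \emph{J. Algebraic Geom.} 1 (1992).

\bibitem{El} N. Elkies. The Klein quartic in number theory. In \emph{The
eightfold way}, MSRI Publ. 35, 1999.

\bibitem{EGZ} P. Eyssidieux, V. Guedj, A. Zeriahi. Singular
K\"ahler--Einstein metrics. \emph{J. Amer. Math. Soc.} 22 (2009).

\bibitem{Fl} H. Flenner. Divisorenklassengruppen quasihomogener
Singularit\"aten. \emph{J. Reine Angew. Math.} 328 (1981).

\bibitem{GR} H. Grauert, R. Remmert. Plurisubharmonische Funktionen in
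komplexen R\"aumen. \emph{Math. Z.} 65 (1956).

\bibitem{EGA} A. Grothendieck. \'El\'ements de g\'eom\'etrie
alg\'ebrique IV, quatri\`eme partie. \emph{Publ. Math. IH\'ES} 32 (1967).

\bibitem{SGA2} A. Grothendieck. \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}.
North-Holland, 1968.

\bibitem{Hi} H. Hironaka. Resolution of singularities of an algebraic
variety over a field of characteristic zero I, II. \emph{Ann. of Math.}
79 (1964).

\bibitem{IK} S. Ishii, J. Koll\'ar. The Nash problem on arc families of
singularities. \emph{Duke Math. J.} 120 (2003).

\bibitem{JK} J. Johnson, J. Koll\'ar. Arc spaces of $cA$-type
singularities. \emph{J. Singul.} 7 (2013).

\bibitem{KM} J. Koll\'ar, S. Mori. \emph{Birational geometry of
algebraic varieties}. Cambridge University Press, 1998.

\bibitem{LTW} C. Li, G. Tian, F. Wang. On the Yau--Tian--Donaldson
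conjecture for singular Fano varieties. \emph{Comm. Pure Appl. Math.} 74
(2021).

\bibitem{Mi} J. Milnor. \emph{Singular points of complex hypersurfaces}.
Princeton University Press, 1968.

\bibitem{Mu} S. Mukai. Counterexample to Hilbert's fourteenth problem
for the 3-dimensional additive group. RIMS preprint 1343, 2001.

\bibitem{Na} J. Nash. Arc structure of singularities. \emph{Duke Math.
J.} 81 (1995).

\bibitem{PT} C.-M. Pan, T. D. T\^o. Weighted cscK metrics on singular
varieties. Preprint, 2024.

\bibitem{Re} M. Reid. Young person's guide to canonical singularities.
In \emph{Algebraic geometry, Bowdoin 1985}, Proc. Sympos. Pure Math. 46,
1987.

\bibitem{Sh} V. Shokurov. Complements on surfaces. \emph{J. Math. Sci.}
102 (2000).

\bibitem{Sz} G. Sz\'ekelyhidi. Singular K\"ahler--Einstein metrics and
RCD spaces. Preprint, 2024.

\bibitem{To} B. Totaro. Hilbert's 14th problem over finite fields and a
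conjecture on the cone of curves. \emph{Compos. Math.} 144 (2008).

\end{thebibliography}

\end{document}
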